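\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title[Quartics of rank up to $3n-1$]
{Curves and identifiability for symmetric tensors of degree $4$ and rank up to $3n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\subjclass[2020]{14N07, 14N05, 14C20, 15A69}

\begin{document}

\begin{abstract}
We study quartic forms in $n+1$ variables with a decomposition in $r$ fourth powers in linear
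general position. For $r=2n+1$, Angelini, Chiantini and Vannieuwenhoven proved that a second
decomposition forces the points onto a rational normal curve. We extend their theorem to all
$r\le 3n-1$: the points at which two decompositions differ lie on $C\cup\Lambda$, where $C$ is a
curve contained in every quadric through these points, $\Lambda$ is a linear space,
$\deg C\ge n$ and $\deg C+\dim\Lambda\le r-n-2$. The range is optimal for every $n\ge3$, the bound
on the degree is attained for every $r$ from $2n+1$ to $3n-1$, and $\Lambda$ cannot be omitted.
The main tool is a version of Castelnuovo's lemma for Cayley--Bacharach sets that requires no
general position hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the geometric reasons for which a specific symmetric tensor of degree $4$ can
fail to be identifiable. A form $T\in S^4\C^{n+1}$ is \emph{identifiable} when its shortest
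expression as a sum of fourth powers of linear forms is unique. An expression with $r$ summands
corresponds to a set $A$ of $r$ points in $\Pj^n$, and one would like to read the existence of a
second expression from the geometry of $A$.

Suppose that $A$ is in linear general position. For $r\le 2n$ the form is identifiable, by the
reshaped version \cite{COV} of Kruskal's criterion \cite{Kruskal}. For $r=2n+1$, Angelini,
Chiantini and Vannieuwenhoven \cite[Theorem 6.3]{ACV} showed that a second decomposition must lie,
together with $A$, on a rational normal curve, and they expected similar descriptions in other
cases just beyond Kruskal's range. Angelini and Chiantini \cite{AC} then analyzed the case $n=4$,
under further generality conditions on $A$. For arbitrary $n$, if $A$ imposes independent
conditions on quadrics, then all decompositions of the same length lie in the base locus of the
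quadrics through $A$; see \cite{Ballico,AC}. Criteria based on catalecticant or moment matrices
\cite{MMS,SLK} certify sufficiently general decompositions, even of length quadratic in $n$, but
they do not describe the decompositions that are not unique. As far as we know, a description of
these for all $n$ was available only for $r\le 2n+1$.

We give such a description for all $r\le 3n-1$. Let $B$ be a second decomposition of length at
most $r$, and let $Z\subset A\cup B$ be the set of points that remain after cancelling the summands
common to the two expressions. We prove in Theorem \ref{thm:main} that there are a curve $C$,
contained in every quadric through $Z$, and a possibly empty linear space $\Lambda$, such that
\[
Z\subset C\cup\Lambda,\qquad \deg C\ge n,\qquad \deg C+\dim\Lambda\le r-n-2 .
\]
Moreover, $C$ contains at least $\deg C+n+1\ge 2n+1$ points of $A$. For $r=2n+1$ this is the
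theorem of \cite{ACV}. We assume nothing on the position of $B$ or on the quadrics through $A$.
Even linear general position can be relaxed: a proper subspace of dimension $m\ge2$ may contain up
to $2m-1$ points of $A$.

The statement is sharp in three respects. It fails for $r=3n$, for every $n\ge3$ (Example
\ref{exa:scroll}). The degree $r-n-1$ occurs for each $r$ between $2n+1$ and $3n-1$ (Example
\ref{exa:genus}). Finally, the most direct generalization of \cite{ACV}, which would put all of
$Z$ on a curve in the base locus of the quadrics, is false: a point of $Z$ can be isolated in that
base locus (Example \ref{exa:isolated}).

The set $Z$ imposes at most $r$ conditions on quadrics, so the problem belongs to Castelnuovo
theory. Sets imposing $2n+2$ conditions were studied by Eisenbud and Harris \cite{EH} and by
Couvreur, Tanisali and Z\'emor \cite{CTZ}, and sets imposing $2n+3$ conditions by Petrakiev
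\cite{Petrakiev}. These results require the whole set to be in linear general, uniform or symmetric
position, which we cannot assume because $B$ is unknown. Our Theorem \ref{thm:structure} uses
instead the Cayley--Bacharach property of $Z$, as in \cite{ACV}, and allows up to $3n-1$
conditions. With $k=n+1$, this is the threshold $3k-4$ of Freiman's theorem and of its analogue for
function fields \cite{CZ}.

The idea of the proof is the following. If $Z$ imposes at most $3n-1$ conditions on quadrics, then
three general linear forms $x,y,z$ satisfy a non-trivial relation $xa+yb+zc=0$ on $Z$. The
Cayley--Bacharach property attaches to such a relation a trilinear form, which depends rationally
on the relation and satisfies a differential identity. The identity forces its poles to come either
from curves or from linear spaces, and every point of $Z$ is accounted for by one of them.
Recovering a curve from the singularities of a trace is in the spirit of the converse of Abel's
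theorem \cite{Griffiths}. We also borrow the point of view of rigidity theory: the relations play
the role of infinitesimal motions of a framework in $3$-space, and the linear spaces that of its
rigid bodies.

Section \ref{sec:prel} fixes the notation and relates decompositions to the Cayley--Bacharach
property. Section \ref{sec:syz} studies the relations $xa+yb+zc=0$, and section \ref{sec:poles}
the trilinear form. The extension of Castelnuovo's lemma is proved in section \ref{sec:cast}.
Section \ref{sec:appl} contains the main theorem, a linear algebra test that follows from it, and
the examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We work over $\C$, with $n\ge2$. We write $V$ for the space of linear forms on $\Pj^n$, $\nu_d$
for the Veronese map of degree $d$, and $\langle\ \rangle$ for linear spans. The empty linear
space has dimension $-1$. A \emph{curve} is a reduced closed subscheme of pure dimension one; it
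may be reducible.

For a finite set $Z\subset\Pj^n$, we denote by $\ell(Z)$ its cardinality, by $h_Z(2)$ the number
of conditions that it imposes on quadrics, and by $X_Z$ the set of common zeros of the quadrics
through $Z$. We fix coordinate vectors for the points of $Z$, so that forms become functions on
$Z$.

\begin{defn}
A finite set $A\subset\Pj^n$ \emph{computes} a non-zero form $T\in S^4\C^{n+1}$ if
$T\in\langle\nu_4(A)\rangle$. Following \cite{ACV}, we call $A$ \emph{minimal} if moreover no
proper subset of $A$ computes $T$. The set $A$ is in \emph{linear general position} (LGP) if all
its subsets of at most $n+1$ points are linearly independent.
\end{defn}

\begin{defn}
The \emph{weight} of a linear space $\Lambda$ of dimension $m\ge0$ is
\[
w(\Lambda)=\max\{m+1,\,2m-1\}.
\]
A finite set $A\subset\Pj^n$ is in \emph{weak general position} if
$\ell(A\cap\Lambda)\le w(\Lambda)$ for every non-empty linear space $\Lambda\subsetneq\Pj^n$.
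\end{defn}

A set in LGP is in weak general position.

\subsection{Decompositions and the Cayley--Bacharach property}

\begin{defn}
A non-empty finite set $Z$ satisfies $\mathit{CB}(4)$ if every quartic that vanishes at all points
of $Z$ but one vanishes on $Z$.
\end{defn}

This means that each point of $\nu_4(Z)$ occurs in a linear relation among the points of
$\nu_4(Z)$. Taking a general relation, we see that $\mathit{CB}(4)$ is equivalent to the existence
of numbers $\mu_P\neq0$, for $P\in Z$, such that the functional
$\Tr(f)=\sum_{P\in Z}\mu_Pf(P)$ on the functions on $Z$ satisfies
\begin{equation}\label{eq:trace}
\Tr(f)=0\quad\text{for every quartic form } f .
\end{equation}

Let $A\ne B$ be minimal sets that compute $T$. Write
\[
T=\sum_{P\in A}\alpha_P\,\nu_4(P)=\sum_{P\in B}\alpha'_P\,\nu_4(P),
\]
and put $\alpha_P=0$ for $P\notin A$ and $\alpha'_P=0$ for $P\notin B$. We call
$Z=\{P:\alpha_P\ne\alpha'_P\}$ the \emph{difference set} of $A$ and $B$. It is contained in
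$A\cup B$, and it contains $A\setminus B$ and $B\setminus A$.

\begin{lemma}\label{lem:diff}
If $\ell(B)\le\ell(A)$, then the difference set $Z$ satisfies $\mathit{CB}(4)$ and
\[
h_Z(2)\le \ell(Z)/2\le\ell(A\cap Z).
\]
\end{lemma}
\begin{proof}
Take $\mu_P=\alpha_P-\alpha'_P$. By \eqref{eq:trace}, the restrictions of the quadrics to $Z$ form
an isotropic subspace for the non-degenerate form $\Tr(ff')$. This gives the first inequality. The
second follows from
$\ell(Z\setminus A)=\ell(B\setminus A)\le\ell(A\setminus B)\le\ell(A\cap Z)$.
\end{proof}

\section{Syzygies of three linear forms}\label{sec:syz}

\begin{defn}
Let $\bx=(x,y,z)\in V^3$ and $Y\subset\Pj^n$. A \emph{syzygy of $\bx$ on $Y$} is a triple
$\ba=(a,b,c)\in V^3$ such that $\bx\cdot\ba=xa+yb+zc$ vanishes on $Y$. It is \emph{trivial on $Y$}
if there is $\omega\in\C^3$ such that $\ba$ equals the cross product $\bx\times\omega$ on $Y$, or
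equivalently on $\langle Y\rangle$.
\end{defn}

\begin{lemma}\label{lem:rigid}
Let $Y\subset\Pj^n$ be an irreducible variety of dimension at least $2$. For general $\bx$, every
syzygy of $\bx$ on $Y$ is trivial on $Y$.
\end{lemma}
\begin{proof}
We may assume that $Y$ spans $\Pj^n$. By \cite[Proposition 18.10]{Harris}, $Y\cap\{x=0\}$ is
irreducible and spans $\{x=0\}$, and $Y\cap\{x=y=0\}$ spans $\{x=y=0\}$. The form $z$ vanishes on
no component of the latter section, so $c$ vanishes on it and $c\in\langle x,y\rangle$. After
subtracting a trivial syzygy we have $c=0$. Then $b$ vanishes on $Y\cap\{x=0\}$, so it is a
multiple of $x$. After subtracting a multiple of $(y,-x,0)$ we have $b=0$, and hence $a=0$.
\end{proof}

\emph{From now until the end of section \ref{sec:cast}, $Z$ is a finite set that spans $\Pj^n$,
satisfies $\mathit{CB}(4)$, and has $h_Z(2)\le3n-1$.} Unless stated otherwise, products of forms
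are regarded as functions on $Z$. For a subspace $N\subset V$, we write $NV$ for the span of the
functions $\sigma v$ with $\sigma\in N$ and $v\in V$.

Let $\Omega\subset V^3$ be the open set where $\dim\langle x,y,z\rangle V$ is maximal, and put
\[
\Qc=\{(\bx,\ba)\in\Omega\times V^3:\ \bx\cdot\ba=0\text{ on }Z\}.
\]
This is a vector bundle over $\Omega$, hence a smooth irreducible variety. Its rank is at least
$3(n+1)-h_Z(2)\ge4$. Therefore, at a general point of $\Qc$, the syzygy $\ba$ is not trivial on
$Z$. We identify $(\bx,\ba)$ with the skew-symmetric matrix of linear forms
\[
M=\begin{pmatrix}0&-c&b&x\\ c&0&-a&y\\ -b&a&0&z\\ -x&-y&-z&0\end{pmatrix},
\]
whose Pfaffian is $-\bx\cdot\ba$. The spaces $W_M=\langle x,y,z\rangle V$ form a vector bundle on
$\Qc$.

\begin{lemma}\label{lem:tangent}
The tangent space to $\Qc$ at $M$ is
\[
\{(\dot\bx,\dot\ba)\in V^3\times V^3:\ \dot\bx\cdot\ba+\bx\cdot\dot\ba=0\text{ on }Z\}.
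\]
Moreover, $aV$, $bV$ and $cV$ are contained in $W_M$.
\end{lemma}
\begin{proof}
The tangent space is contained in the displayed space. It maps onto $V^3$ by
$(\dot\bx,\dot\ba)\mapsto\dot\bx$, and this map has the same kernel on the two spaces. So they
coincide. Since $\dot\bx$ is arbitrary, the last assertion follows.
\end{proof}

Let $e_1,\dots,e_4$ be the standard basis of $\C^4$. For $\xi\in\Pj^3$, let $N_\xi\subset V$ be
the span of the entries of $M\xi$. Thus $N_{e_4}=\langle x,y,z\rangle$ and
$N_{e_1}=\langle x,b,c\rangle$. By Lemma \ref{lem:tangent}, $N_\xi V\subset W_M$. Put
\[
d_M(\xi)=\dim W_M/N_\xi V,\qquad \Delta_M=\{\xi\in\Pj^3: d_M(\xi)>0\}.
\]
The set $\Delta_M$ is closed and does not contain $e_4$.

Let $G\subset GL_4$ be the stabilizer of the point $e_4\in\Pj^3$. It acts on $\Qc$ by
$M^\gamma=\gamma^{t}M\gamma$. The space $N_\xi$ of $M^\gamma$ is the space $N_{\gamma\xi}$ of $M$,
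so $W_{M^\gamma}=W_M$ and $d_{M^\gamma}(\xi)=d_M(\gamma\xi)$.

\begin{lemma}\label{lem:sum}
Assume that $\bx(P)\ne0$ for all $P\in Z$. If $L\subset\Pj^3$ is a general line through $e_4$, then
\[
\sum_{\xi\in L}d_M(\xi)\le h_Z(2)-n-1 .
\]
\end{lemma}
\begin{proof}
Acting by $G$, we may assume that $L=\langle e_1,e_4\rangle$ and that $x$ has no zero on $Z$. Then
$\overline W=W_M/xV$ has dimension at most $h_Z(2)-n-1$. Define
$\Phi,\Psi:V^2\to\overline W$ by $\Phi(v,v')=cv-bv'$ and $\Psi(v,v')=yv+zv'$. Since
\begin{equation}\label{eq:line}
N_{e_1+te_4}=\langle x,\ b-tz,\ c+ty\rangle,
\end{equation}
the number $d_M(e_1+te_4)$ is the dimension of the space of $q\in\overline W^*$ with
$q\circ(\Phi+t\Psi)=0$. The map $\Psi$ is onto; let $\Psi'$ be a right inverse. These spaces lie
in distinct eigenspaces of the transpose of $\Phi\Psi'$, so their sum is direct.
\end{proof}

\begin{rem}\label{rem:lines}
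Let $p\in\Pj^n$ be a point where $\bx\cdot\ba$ vanishes and $\bx(p)\ne0$. Then $M(p)$ has rank
$2$. Its kernel is a line $L_p\subset\Pj^3$ that misses $e_4$ and determines $M(p)$ up to a scalar.
A line $\langle\xi,\eta\rangle$ meets $L_p$ if and only if $\xi^tM(p)\eta=0$, and a plane contains
$L_p$ if and only if it is isotropic for $M(p)$.

The planes that miss $e_4$ are the planes $\Pi_\omega=\{(s,\omega\cdot s):s\in\C^3\}$, with
$\omega\in\C^3$. The restriction of $M$ to $\Pi_\omega$ is
$(s,s')\mapsto(\bx\times\omega-\ba)\cdot(s\times s')$. Hence
\begin{equation}\label{eq:plane}
L_p\subset\Pi_\omega\iff \ba(p)=\bx(p)\times\omega .
\end{equation}
\end{rem}

\section{A trilinear form and its poles}\label{sec:poles}

Consider the following closed subsets of $\Qc$:
\[
\Delta=\{M: e_1\in\Delta_M\},\qquad H_P=\{M:x(P)=0\}\quad(P\in Z).
\]
The $H_P$ are distinct smooth irreducible divisors. We shall use two vector fields on $\Qc$, of
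which we list the non-zero components:
\[
E_1:\ \dot b=-z,\ \dot c=y;\qquad\qquad E_2:\ \dot x=y,\ \dot b=-a .
\]
By \eqref{eq:line}, a trajectory of $E_1$ lies in $\Delta$ only at finitely many times. So no
non-empty subset of $\Delta$ is invariant under the flow of $E_1$. In particular $\Delta\ne\Qc$
and $H_P\not\subset\Delta$.

Let $M\notin\Delta$. Every $f\in W_M$ can then be written as $f=xv_1+cv_2-bv_3$ with $v_i\in V$.
To this expression we attach
\[
g=yv_2+zv_3,\qquad k=yv_1+av_3 .
\]
For a second element $f'\in W_M$ we define $v_i',g',k'$ in the same way. From $xa+yb+zc=0$ one
obtains the following identities on $Z$:
\begin{gather}
cg=yf-xk,\qquad bg=-zf+x(zv_1-av_2),\label{eq:cg}\\
gf'-fg'=x\bigl(gv_1'-v_1g'+a(v_2v_3'-v_3v_2')\bigr).\label{eq:sym}
\end{gather}

\begin{defn}
For $M\notin\Delta\cup\bigcup_PH_P$, $u\in V$ and $f,f'\in W_M$, put
\begin{equation}\label{eq:R}
R_u(f,f')=\Tr\Bigl(\frac{ugf'}{x}\Bigr)=\Tr\Bigl(\frac{ufg'}{x}\Bigr).
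\end{equation}
\end{defn}

The two expressions agree by \eqref{eq:sym} and \eqref{eq:trace}. The second does not involve the
$v_i$ and the first does not involve the $v_i'$, so $R$ is well defined. Locally on
$\Qc\setminus\Delta$, if $f$ depends regularly on $M$, then the $v_i$ can be chosen to depend
regularly on $M$. Thus $R$ is a rational section of the vector bundle with fibres
$(V\otimes W_M\otimes W_M)^*$. It is regular outside $\Delta\cup\bigcup_PH_P$, and has at most a
simple pole along each $H_P$.

\begin{defn}
A \emph{critical divisor} is an irreducible divisor $\Dc\subset\Qc$, different from the $H_P$,
along which $R$ has a pole.
\end{defn}

Each critical divisor is an irreducible component of $\Delta$. We first show that the critical
divisors detect all points of $Z$.

\begin{lemma}\label{lem:detect}
Let $P\in Z$ and $M_0\in\Qc$. Assume that at $M_0$ we have $x(P)=c(P)=0$ and $y(P)\ne0$, and that
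$x$ has no other zero on $Z$. Then $M_0$ lies on a critical divisor.
\end{lemma}
\begin{proof}
Suppose not, and fix $u\in V$ with $u(P)\ne0$. No polar divisor of the rational function
$\rho=x(P)R_u(y^2,y^2)$ passes through $M_0$. As $\Qc$ is smooth, $\rho$ is regular at $M_0$. At a
general point of $H_P$ we have $\rho=\mu_Pu(P)g(P)y(P)^2$, and \eqref{eq:cg} gives
$c(P)g(P)=y(P)^3$. Hence $c(P)\rho=\mu_Pu(P)y(P)^5$ on $H_P$. At $M_0$ the left side vanishes and
the right side does not.
\end{proof}

Let $\Dc$ be a critical divisor, let $\varphi$ be a local equation of $\Dc$ at a general point, and
let $j\ge1$ be the order of the pole. The \emph{leading form}
\[
\beta=(\varphi^jR)|_{\Dc}
\]
is a non-zero trilinear form on $V\times W_M\times W_M$ for general $M\in\Dc$.

\begin{lemma}\label{lem:beta}
For general $M\in\Dc$ the following hold.
\begin{enumerate}[(i)]
\item If $\sigma\in\langle x,b,c\rangle$, then $\beta_\sigma(f,f')=0$ and $\beta_u(f,\sigma v)=0$
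for all $u,v\in V$ and $f,f'\in W_M$.
\item Let $f\in W_M$ and $\sigma\in\langle x,y,z\rangle$. Assume that
$\beta_u(f,\sigma v)=u(p)v(p')$ for all $u,v\in V$, where $p,p'$ are non-zero vectors. Then $p$
and $p'$ define the same point of $\Pj^n$, and this point lies in $X_Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any quadric $Q$, formulas \eqref{eq:cg} and \eqref{eq:trace} show that $\Tr(Q\sigma g/x)$
equals $0$, $-\Tr(Qzf/x)$, $\Tr(Qyf/x)$ for $\sigma=x,b,c$ respectively. These expressions have no
pole along $\Dc$. Taking $Q=f'$ and $Q=uv$ we get (i).

The value $R_u(f,\sigma v)=\Tr(uv\sigma g/x)$ is a linear function of the restriction of $uv$ to
$Z$. By continuity the same is true of $\beta_u(f,\sigma v)$. So in (ii) the form $u(p)v(p')$ is
symmetric, which makes $p$ and $p'$ proportional, and every quadric that vanishes on $Z$ vanishes
at $p$.
\end{proof}

The next result is the key step.

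\begin{prop}\label{prop:pde}
For general $M\in\Dc$ we have $E_1(\varphi)\ne0$, and every tangent vector
$\tau=(\dot\bx,\dot\ba)$ to $\Qc$ at $M$ satisfies
\begin{equation}\label{eq:pde}
\tau(\varphi)\,\beta_y=E_1(\varphi)\,\beta_{\dot c}+E_2(\varphi)\,\beta_{\dot x}
\end{equation}
as bilinear forms on $W_M$.
\end{prop}
\begin{proof}
If $E_1(\varphi)$ vanished on $\Dc$, then $\Dc\subset\Delta$ would be invariant under the flow of
$E_1$, which is impossible.

The form $R_u(f,f')$ is zero when $f$ or $f'$ lies in $xV$. So it is enough to test \eqref{eq:pde}
on $f=yw_2+zw_3$ and $f'=yw_2'+zw_3'$, where $w_i,w_i'\in V$ are constant. For each constant
$u\in V$ we obtain a rational function $R_u=R_u(f,f')$ on $\Qc$. We differentiate these functions
at a point outside $\Delta\cup\bigcup_PH_P$, having chosen the $v_i$ regular near that point. A dot
denotes the derivative in the direction under consideration. The subscript $u$ is never
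differentiated, so that
\begin{equation}\label{eq:Rdot}
\dot R_u=\Tr\Bigl(\frac{u\dot gf'}{x}\Bigr)+\Tr\Bigl(\frac{ug\dot f'}{x}\Bigr)
-\Tr\Bigl(\frac{u\dot xgf'}{x^2}\Bigr).
\end{equation}

Along $E_1$ and $E_2$ the forms $y,z,f,f'$ are constant. Hence $\dot g=y\dot v_2+z\dot v_3$ is
attached to $\tilde f=x\dot v_1+c\dot v_2-b\dot v_3$, and by \eqref{eq:R} the first term of
\eqref{eq:Rdot} equals $\Tr(u\tilde fg'/x)$. Differentiating $f=xv_1+cv_2-bv_3$, we find
$\tilde f=-g$ along $E_1$ and $\tilde f=-k$ along $E_2$. Therefore
\begin{equation}\label{eq:E}
E_1R_u=-\Tr\Bigl(\frac{ugg'}{x}\Bigr),\qquad
E_2R_u=-\Tr\Bigl(\frac{ukg'}{x}\Bigr)-\Tr\Bigl(\frac{uygf'}{x^2}\Bigr).
\end{equation}

Now take an arbitrary direction $\tau$, and set $u=y$ in \eqref{eq:Rdot}. By \eqref{eq:cg} and its
derivative,
\[
yf'=cg'+xk',\qquad c\dot g=\dot yf+y\dot f-\dot cg-\dot xk-x\dot k .
\]
Since $\dot gk'$ and $\dot kg'$ are quartics, \eqref{eq:trace} gives
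\[
\Tr\Bigl(\frac{y\dot gf'}{x}\Bigr)=\Tr\Bigl(\frac{c\dot gg'}{x}\Bigr)
=\Tr\Bigl(\frac{(\dot yf+y\dot f-\dot cg-\dot xk)\,g'}{x}\Bigr).
\]
Substituting in \eqref{eq:Rdot} and comparing with \eqref{eq:E}, we obtain
\begin{equation}\label{eq:exact}
(\tau R_u)|_{u=y}=(E_1R_u)|_{u=\dot c}+(E_2R_u)|_{u=\dot x}+\Theta,
\end{equation}
where $\Theta=\Tr\bigl((\dot yfg'+y\dot fg'+y\dot f'g)/x\bigr)$. As $\dot f=\dot yw_2+\dot zw_3$,
and similarly for $\dot f'$, we have
\[
\Theta=R_{\dot y}(f',f+yw_2)+R_{\dot z}(f',yw_3)+R_{\dot y}(f,yw_2')+R_{\dot z}(f,yw_3').
\]

Extend the given tangent vector at $M\in\Dc$ to a regular vector field $\tau$ near $M$. Then
$\Theta$ has a pole of order at most $j$ along $\Dc$. Multiplying \eqref{eq:exact} by
$-\varphi^{j+1}/j$ and restricting to $\Dc$, we get \eqref{eq:pde}.
\end{proof}

\begin{prop}\label{prop:types}
Each critical divisor $\Dc$ has a dense open subset $\Dc^\circ$ with one of the following
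properties.
\begin{enumerate}[(a)]
\item For each $M\in\Dc^\circ$, the set $\Delta_M$ contains a line through $e_1$ that lies in the
plane $\langle e_1,e_2,e_4\rangle$.
\item There is a morphism $\pi:\Dc^\circ\to X_Z$ such that $p=\pi(M)$ satisfies $\bx(p)\ne0$ and
$e_1\in L_p$. If the closure $Y_\Dc$ of its image is a curve, then $\pi(M)$ is the only point of
$Y_\Dc$ with these two properties.
\end{enumerate}
\end{prop}
\begin{proof}
For general $M\in\Dc$, let $S_M\subset V^*$ be the non-zero space spanned by the functionals
$u\mapsto\beta_u(f,f')$.

Assume first that, for general $M$, some non-zero $\lambda\in S_M$ has $\lambda(y)=0$. Put
$\kappa=E_2(\varphi)/E_1(\varphi)$. By \eqref{eq:pde}, the functional
$(\dot\bx,\dot\ba)\mapsto\lambda(\dot c)+\kappa\lambda(\dot x)$ vanishes on the tangent space to
$\Qc$. By Lemma \ref{lem:tangent}, there is $q\in W_M^*$ such that
\[
q(a\dot x+b\dot y+c\dot z+x\dot a+y\dot b+z\dot c)=\lambda(\dot c)+\kappa\lambda(\dot x)
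\qquad\text{for all }(\dot\bx,\dot\ba)\in V^6 .
\]
Thus $q\ne0$, and $q$ vanishes on $\langle x,y,b,c,a-\kappa z\rangle V$. All entries of $Me_1$ and
of $M(e_2-\kappa e_4)$ lie in $\langle x,y,b,c,a-\kappa z\rangle$. So $\Delta_M$ contains the line
$\langle e_1,e_2-\kappa e_4\rangle$, and (a) holds.

Otherwise, for general $M$, the space $S_M$ has dimension one and is spanned by the evaluation at a
point $p=\pi(M)$ with $y(p)\ne0$. By Lemma \ref{lem:beta}(i), $x,b,c$ vanish at $p$, that is,
$M(p)e_1=0$. Since $\beta\ne0$, there are $f$ and $\sigma\in\langle x,y,z\rangle$ for which
$(u,v)\mapsto\beta_u(f,\sigma v)$ is non-zero. This form has the shape $u(p)v(p')$, so $p\in X_Z$
by Lemma \ref{lem:beta}(ii).

Finally, suppose that $Y_\Dc$ is a curve, and consider
\[
I=\{(M,p)\in\Qc\times Y_\Dc:\ \bx(p)\ne0,\ x(p)=b(p)=c(p)=0\}.
\]
The pairs $(\bx,p)\in\Omega\times Y_\Dc$ with $x(p)=0$ and $\bx(p)\ne0$ form an open subset of a
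vector bundle on $Y_\Dc$, of dimension $\dim\Omega$. Over such a pair, every syzygy of $\bx$ on $Z$
satisfies $y(p)b(p)+z(p)c(p)=0$. So $b(p)=c(p)=0$ is a single linear condition, and $(0,-z,y)$ does
not satisfy it. Hence $I$ is irreducible of dimension $\dim\Qc-1=\dim\Dc$. The graph of $\pi$ is
therefore dense in $I$, and its complement does not dominate $\Dc$. This gives the uniqueness in
(b), after shrinking $\Dc^\circ$.
\end{proof}

\section{Castelnuovo's Lemma for Cayley--Bacharach sets}\label{sec:cast}

We now collect the contributions of the critical divisors.

\begin{thm}\label{thm:structure}
Let $Z$ be a finite set that spans $\Pj^n$, satisfies $\mathit{CB}(4)$, and has $h_Z(2)\le3n-1$.
Then there are a possibly empty curve $C\subset X_Z$ and non-empty linear spaces
$\Lambda_1,\dots,\Lambda_t\subsetneq\Pj^n$, with $t\ge0$, such that
\[
Z\subset C\cup\Lambda_1\cup\dots\cup\Lambda_t\qquad\text{and}\qquad
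\deg C+\sum_{i=1}^tw(\Lambda_i)\le h_Z(2)-n-1 .
\]
\end{thm}

\begin{proof}
We take the sets $\Dc^\circ$ of Proposition \ref{prop:types} so small that $\beta\neq0$ and Lemma
\ref{lem:beta} holds on them. For $M\in\Qc$, put
\[
\Sigma_M=\{\gamma e_1:\ \gamma\in G,\ M^\gamma\text{ lies on a critical divisor}\}\subset\Delta_M .
\]
The stabilizer $G_1\subset G$ of the point $e_1$ is connected and preserves $\Delta$, so it
preserves each critical divisor. The elements $\gamma$ in the definition thus form a closed subset
of $G$, of pure codimension one or empty, which is a union of fibres of
$G\to G/G_1=\Pj^3\setminus\{e_4\}$. Since $\Delta_M$ is closed and misses $e_4$, it follows that
$\Sigma_M$ is a union of two-dimensional irreducible components of $\Delta_M$.

\smallskip
\emph{Step 1: the choice of $M$.}
We fix a general $M=(\bx,\ba)\in\Qc$. It has the following properties.
\begin{enumerate}[(G1)]
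\item The syzygy $\ba$ is not trivial on $Z$. For each $Y\subset Z$, the restriction of $\bx$ to
$\langle Y\rangle$ has maximal rank.
\item If $\ba$ is trivial on a subset $Y\subset Z$, then all syzygies of $\bx$ on $Z$ are trivial
on $Y$.
\item Let $Y$ be one of the varieties $Y_\Dc$, or a cone with vertex $P\in Z\setminus Y_\Dc$ over
a curve $Y_\Dc$. If $\dim Y\ge2$, then all syzygies of $\bx$ on $Y$ are trivial on $Y$. If
$\dim Y\le2$, then $\bx$ has no zero on $Y$.
\item For each component $\Sigma$ of $\Sigma_M$ there is a critical divisor $\Dc$ such that a
general point of $\Sigma$ is of the form $\gamma e_1$ with $M^\gamma\in\Dc^\circ$.
\end{enumerate}
Property (G1) is clear. Triviality on a given $Y\subset Z$ is a closed condition on the part of
$\Qc$ where $\bx$ has maximal rank on $\langle Y\rangle$. So it holds either everywhere on that
part or not at a general point, which gives (G2). Property (G3) follows from Lemma
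\ref{lem:rigid}, because it concerns finitely many varieties that do not depend on $M$. For (G4),
note that the union of the sets $\Dc\setminus\Dc^\circ$ has codimension at least $2$ in $\Qc$. So
does its preimage under the action map $\Qc\times G\to\Qc$. The fibre of this preimage over a
general $M$ has codimension at least $2$ in $G$, whereas the preimage of $\Sigma$ in $G$ has
codimension one.

\smallskip
\emph{Step 2: $L_P\subset\Sigma_M$ for every $P\in Z$.}
By (G1), the vectors $\bx(P)$, $P\in Z$, are non-zero and pairwise independent. Let $\xi\in L_P$
be general, and let $\gamma\in G$ be general with $\gamma e_1=\xi$. The entries $x,b,c$ of
$M^\gamma$ vanish at $P$. Its entry $x$ is a general member of $N_{e_4}$ that vanishes at $P$, so
it has no other zero on $Z$, and its entry $y$ does not vanish at $P$. By Lemma \ref{lem:detect},
$\xi\in\Sigma_M$.

Thus $Z$ is the union of the sets $Z_\Sigma=\{P\in Z:L_P\subset\Sigma\}$, where $\Sigma$ runs over
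the components of $\Sigma_M$.

\smallskip
\emph{Step 3: if $\Sigma$ is not a plane, then $Z_\Sigma$ lies on a curve $Y\subset X_Z$ with
$\deg Y=\deg\Sigma$.}
Let $\Dc$ be as in (G4), and let $\xi\in\Sigma$ be general. Then $M^\gamma\in\Dc^\circ$ for a
general $\gamma\in G$ with $\gamma e_1=\xi$.

Suppose that $\Dc$ has property (a). Then a general plane through the line
$\langle\xi,e_4\rangle$ contains a line of $\Delta_M$ through $\xi$. That line is not
$\langle\xi,e_4\rangle$, since $e_4\notin\Delta_M$. So $\Delta_M$ contains a two-dimensional cone
with vertex $\xi$. But $\Sigma$ is the only component of $\Delta_M$ through $\xi$, and it is smooth
at $\xi$. Hence $\Sigma$ is a plane, a contradiction.

So $\Dc$ has property (b). Put $Y=Y_\Dc$. A general point of $\Sigma$ lies on a line $L_p$ with
$p\in Y$ and $\bx(p)\neq0$, so $Y$ is not a point. Since $Y\subset X_Z$, the triple $\ba$ is a
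syzygy of $\bx$ on $Y$. It is not trivial on $Y$, for otherwise $\Sigma$ would be a plane by
\eqref{eq:plane}. By (G3), $Y$ is an irreducible curve on which $\bx$ has no zero. Consequently
$\Sigma=\bigcup_{p\in Y}L_p$, and by (b) a general point of $\Sigma$ lies on exactly one $L_p$.

A general line $\langle\eta,e_4\rangle$ meets $L_p$ exactly when the linear form $\eta^tMe_4$
vanishes at $p$. This form is a general member of $\langle x,y,z\rangle$, so it has $\deg Y$
distinct zeros on $Y$, by Bertini's theorem. Hence $\deg\Sigma=\deg Y$.

Now let $P\in Z_\Sigma$, and suppose that $P\notin Y$. Let $K$ be the cone over $Y$ with vertex
$P$. As $\bx$ has no zero on $K$, the vectors $\bx(P)$ and $\bx(p)$ are independent for all
$p\in Y$, so $L_p\ne L_P$. Since $L_P\subset\Sigma$, infinitely many $L_p$ meet $L_P$. For each of
them, $M(P)$ and $M(p)$ have a common kernel vector, so the Pfaffian of $M$ vanishes on the line
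$\langle P,p\rangle$. Thus $\ba$ is a syzygy of $\bx$ on $K$. By (G3) it is trivial on $K$, hence
on $Y$, a contradiction.

\smallskip
\emph{Step 4: the planes.}
Let $\Sigma=\Pi_\omega$ be a plane component with $Z_\Sigma\ne\emptyset$. Let $d\ge1$ be the value
of $d_M$ at a general point $\xi=(s,\omega\cdot s)$ of $\Sigma$. Put
$\Lambda=\langle Z_\Sigma\rangle$ and $m=\dim\Lambda$. By \eqref{eq:plane},
$\ba=\bx\times\omega$ on $\Lambda$, so $m<n$ by (G1). We claim that either $d\ge w(\Lambda)$, or
$\Lambda$ is a line contained in $X_Z$.

For $m=0$ there is nothing to prove, so let $m\ge1$. By (G2), a quadric $\bx\cdot\mathbf v$, with
$\mathbf v\in V^3$, that vanishes on $Z$ vanishes on $\Lambda$. Hence the elements of $W_M$ have
well-defined restrictions to $\Lambda$. On $\Lambda$ we have $M\xi=(\bx\cdot s)\,(\omega,-1)^t$.
Therefore $W_M/N_\xi V$ maps onto the degree $2$ part of the ideal generated by $x,y,z$ on
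$\Lambda'=\Lambda\cap\{\bx\cdot s=0\}\cong\Pj^{m-1}$. By (G1), this ideal is generated by
$\min\{2,m\}$ independent linear forms. So $d\ge2m-1$, which proves the claim unless $m=d=1$.

If $m=d=1$, then $\Lambda'$ is a point $p$, and the evaluation at $p$ spans the space of
functionals on $W_M$ that vanish on $N_\xi V$. Write $\xi=\gamma e_1$ as in (G4), and let $\beta$
be the leading form at $M^\gamma$. By Lemma \ref{lem:beta}(i), each $\beta_u(f,\cdot)$ vanishes on
$N_\xi V$. So, for $\sigma\in\langle x,y,z\rangle$, the form $\beta_u(f,\sigma v)$ is the product
of $v(p)$ and a linear function of $u$. It is non-zero for some $f$ and $\sigma$, and Lemma
\ref{lem:beta}(ii) gives $p\in X_Z$. As $s$ varies, $p$ covers a dense subset of $\Lambda$. This
proves the claim.

\smallskip
\emph{Step 5: the count.}
Let $C$ be the union of the curves of Step 3 and of the lines of Step 4 that lie in $X_Z$. Let the
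$\Lambda_i$ be the remaining spaces of Step 4. By Step 2, $C$ and the $\Lambda_i$ cover $Z$. A
general line $L$ through $e_4$ meets each component $\Sigma$ in $\deg\Sigma$ distinct points, none
of which lies on another component. Hence
\[
\deg C+\sum_iw(\Lambda_i)\le\sum_{\xi\in L}d_M(\xi),
\]
and Lemma \ref{lem:sum} concludes the proof.
\end{proof}

\section{Application to the decompositions of quartics}\label{sec:appl}

When $Z$ is a difference set, at least half of its points belong to the known decomposition. The
linear spaces of Theorem \ref{thm:structure} are too small to contain them all.

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $A\ne B$ be minimal sets that compute $T\in S^4\C^{n+1}$, with difference set
$Z$. Assume that $A$ is in LGP, or only in weak general position, and that
\[
\ell(B)\le\ell(A)=r,\qquad \ell(A)+\ell(B)<6n .
\]
(The last inequality is automatic if $r\le3n-1$.) Then there are a curve $C$ and a possibly empty
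linear space $\Lambda$ such that:
\begin{enumerate}[(i)]
\item $Z\subset C\cup\Lambda$, and every quadric through $Z$ contains $C$;
\item $\deg C\ge n$ and $\deg C+\dim\Lambda\le\ell(Z)/2-n-2\le r-n-2$;
\item $C$ contains at least $\deg C+n+1$ points of $A\cap Z$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $A'=A\cap Z$ and $m=\dim\langle Z\rangle$. By Lemma \ref{lem:diff}, $Z$ satisfies
$\mathit{CB}(4)$ and $h_Z(2)\le\ell(Z)/2\le\ell(A')$. If $m\le1$, then $\ell(A')\le2$ and
$\ell(Z)\le4$, which is incompatible with $\mathit{CB}(4)$. So $m\ge2$. If $m<n$, then
$h_Z(2)\le\ell(A')\le2m-1$. If $m=n$, then $h_Z(2)\le\ell(Z)/2<3n$. In both cases Theorem
\ref{thm:structure} applies in $\langle Z\rangle$. It gives a curve $C$, of degree $\delta\ge0$,
and spaces $\Lambda_i$ with
\begin{equation}\label{eq:budget}
\delta+\sum_iw(\Lambda_i)\le\ell(Z)/2-m-1\le\ell(A')-m-1 .
\end{equation}
Each $\Lambda_i$ contains at most $w(\Lambda_i)$ points of $A$. Hence
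\begin{equation}\label{eq:onC}
\ell(A'\cap C)\ge\delta+m+1 .
\end{equation}
An irreducible curve of degree $e<n$ spans a space of dimension at most $e$, so it contains at most
$2e$ points of $A$. If $\delta<m$, this gives $\ell(A'\cap C)\le2\delta$, against \eqref{eq:onC}.
Thus $\delta\ge m$ and $\ell(A')\ge2m+1$, which forces $m=n$. Let $\Lambda$ be the span of the
$\Lambda_i$. Since $\dim\Lambda+1\le\sum_iw(\Lambda_i)$, the theorem follows from
\eqref{eq:budget} and \eqref{eq:onC}.
\end{proof}

For $r\le2n$ the inequalities in (ii) are contradictory, so $T$ is identifiable. For the next two
values of $r$ the space $\Lambda$ is not needed. Part (i) below is \cite[Theorem 6.3]{ACV} when $A$
is in LGP.

\begin{coro}
In the situation of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}[(i)]
\item If $r=2n+1$, then $\ell(B)=2n+1$ and $A\cup B$ lies on a rational normal curve.
\item If $r=2n+2$, then either $Z$ lies on a rational normal curve, or $A$ and $B$ are disjoint
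sets of $2n+2$ points and $A\cup B$ lies on a curve $C\subset X_{A\cup B}$ of degree $n+1$.
\end{enumerate}
\end{coro}
\begin{proof}
Suppose that $\deg C=n$. Since $C$ contains $2n+1$ points of $A$, it is non-degenerate, and it is
irreducible by the count in the previous proof. So it is a rational normal curve. The space
$\Lambda$ is at most a point and $C$ is cut out by quartics, so $\mathit{CB}(4)$ gives
$Z\subset C$.

Suppose that $\deg C=r-n-1$. Then $\Lambda=\emptyset$ and $\ell(Z)=2r$, so $Z$ is the disjoint
union of $A$ and $B$, and $\ell(B)=r$. For $r=2n+1$ both suppositions hold, and for $r=2n+2$ one of
them does.
\end{proof}

If $A$ imposes independent conditions on quadrics, then the curve can be detected from $A$ alone.

\begin{coro}\label{cor:test}
Let $A$ be a minimal set that computes $T$. Assume that $A$ is in weak general position and that
$h_A(2)=\ell(A)=r\le3n-1$. If at least $r-2n$ points of $A$ are isolated points of $X_A$, then $T$
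has rank $r$ and is identifiable.
\end{coro}
\begin{proof}
Otherwise there is a minimal set $B\ne A$ that computes $T$, with $\ell(B)\le r$. By Lemma
\ref{lem:diff}, $h_Z(2)\le\ell(A\cap Z)=h_{A\cap Z}(2)$. So every quadric through $A$ contains $Z$
(compare \cite{Ballico,AC}), and the curve of Theorem \ref{thm:main} lies in $X_A$. It contains at
least $2n+1$ points of $A$, and these are not isolated in $X_A$.
\end{proof}

In particular it suffices that $X_A$ be finite, whatever its cardinality. For $n=4$, $r\le11$ and
$A$ in LGP, this special case was obtained in \cite{AC} from B\'ezout's theorem.

\subsection{The algorithm}
Let $T=\sum_{i=1}^r\nu_4(\mathbf m_i)$, and let $A$ consist of the distinct points
$[\mathbf m_i]$. Corollary \ref{cor:test} gives the following procedure.
\begin{enumerate}
\item[S1.] If $r>3n-1$, stop without an answer.
\item[S2.] Check that $A$ is in LGP, or in weak general position.
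\item[S3.] Check that the vector space
$U=\langle\nu_2(\mathbf m_1),\dots,\nu_2(\mathbf m_r)\rangle\subset S^2\C^{n+1}$ has dimension $r$.
\item[S4.] Check that $\dim(U+\mathbf m_i\cdot\C^{n+1})=r+n$ for at least $r-2n$ indices $i$.
\end{enumerate}
If the three checks succeed, then $T$ has rank $r$ and is identifiable. Indeed, S3 implies that $A$
is minimal and that $h_A(2)=r$. The equality in S4 says that the differentials of the quadrics
through $A$ span the cotangent space at $[\mathbf m_i]$, so this point is isolated in $X_A$.

For $n\ge4$ we have $r+n\le4n-1\le\binom{n+2}2$. Since the Veronese variety is non-degenerate, a
general $A$ passes all the checks. So the test is effective in the sense of \cite{COV}.

\subsection{Examples}
We use two standard facts. Let $C\subset\Pj^n$ be a smooth irreducible curve, with hyperplane class
$H$. By the residue theorem, every reduced divisor $Z\in|4H-K_C|$ satisfies $\mathit{CB}(4)$. If
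$Z$ is a general member of a very ample linear system on $C$, then the monodromy on $Z$ is the full
symmetric group \cite[Chapter III, \S1]{ACGH}, so subsets of $Z$ of the same size have the same
Hilbert function. In particular, such a $Z$ is in LGP as soon as it spans $\Pj^n$.

Note also that if a set in LGP satisfies $\mathit{CB}(4)$ and has $2r\le8n+2$ points, then any
partition into sets $A,B$ of $r$ points gives two minimal sets that compute the same quartic. This
is because up to $4n+1$ points in LGP impose independent conditions on quartics.

\begin{exa}[The degree bound is attained]\label{exa:genus}
Let $0\le g\le n-2$ and $r=2n+1+g$. Let $C\subset\Pj^n$ be a smooth linearly normal curve of genus
$g$ and degree $n+g\ge2g+2$. It is projectively normal and cut out by quadrics; see \cite{GL}. A
general $Z\in|4H-K_C|$ consists of $2r$ points in LGP, and $X_Z=C$ because $2r>2\deg C$. Split $Z$
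into halves $A$ and $B$. The curve of Theorem \ref{thm:main} must be $C$, whose degree is $r-n-1$.

Here $h_A(2)=h_Z(2)=r$, so $X_A=C$. For $g\ge2$, a \emph{general} form in
$\langle\nu_4(A)\rangle$ is nevertheless identifiable. Indeed, as in Corollary \ref{cor:test}, the
difference set $Z'$ of $A$ and a second decomposition $B'$ lies on $C$. By projective normality and
duality, $K_C-4H+Z'$ is effective. Since $\ell(Z')\le2r$, this forces $B'\in|4H-K_C-A|$, and the
relation among the points of $\nu_4(Z')$ is unique. So $B'$ determines the form up to a scalar, and
it varies in a space of dimension $r-g<r-1$. Thus, from $r=2n+3$ on, identifiability can depend on
the coefficients as well as on $A$.

For $g=1$ we may instead take for $A$ and $B$ two general quadric sections of $C$. Then $X_A=A$,
so the hypothesis $h_A(2)=r$ cannot be dropped from Corollary \ref{cor:test}.
\end{exa}

\begin{exa}[The range is optimal]\label{exa:scroll}
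Let $n\ge3$, and let $S\subset\Pj^n$ be the smooth rational normal scroll of type
$(\lfloor\frac{n-1}2\rfloor,\lceil\frac{n-1}2\rceil)$. If $F$ is the class of a ruling, then
$H^2=n-1$, $HF=1$ and $K_S=-2H+(n-3)F$. Put $k_1=\lfloor\frac{n-3}2\rfloor$ and
$k_2=\lceil\frac{n-3}2\rceil$. The classes $H-k_iF$ are base point free, so $3H-k_iF$ is very
ample. Choose general curves $C_i\in|3H-k_iF|$, and let $Z=C_1\cap C_2$. Then
\[
\ell(Z)=9(n-1)-3(n-3)=6n,\qquad K_S+C_1+C_2=4H .
\]
By adjunction, $Z\in|4H-K_{C_1}|$. The curve $C_1$ is non-degenerate, of degree less than $6n$, so
$Z$ spans $\Pj^n$ and is in LGP. Splitting $Z$ into halves, we obtain a quartic computed by two
minimal sets of $r=3n$ points in LGP.

The scroll is projectively normal and cut out by quadrics, so $Z$ is cut out by cubics as a set.
Hence a curve of degree $\delta$ contains at most $3\delta$ points of $Z$. Suppose that
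$Z\subset C\cup\Lambda$, with $\delta=\deg C\ge n$ and $\delta+\dim\Lambda\le r-n-2=2n-2$. Then
$\delta\le2n-1$, and $\Lambda$ is a proper subspace, which contains at most $2n-1-\delta$ points of
$Z$. This gives $6n\le2\delta+2n-1\le6n-3$, which is absurd. So Theorem \ref{thm:main} fails for
$\ell(A)=\ell(B)=3n$.

In this example $X_Z$ is a surface. We do not know how far beyond $3n-1$ the weaker statement of
Corollary \ref{cor:test} remains true.
\end{exa}

\begin{exa}[The linear space is needed]\label{exa:isolated}
Let $n\ge37$. Let $p_0,\dots,p_{31}\in\C^6$ be the vectors $(1,\pm1,\dots,\pm1)$, with
$p_0=(1,\dots,1)$, and let $\varepsilon_i$ be the product of the coordinates of $p_i$. A quartic
monomial misses one of $x_1,\dots,x_5$, so $\sum_i\varepsilon_i\nu_4(p_i)=0$. We regard $\C^6$ as
the span of the first six coordinate vectors of $\C^{n+1}$.

Choose distinct numbers $t_1,\dots,t_{31}$, and put $f=\prod_i(t-t_i)$. Let $\theta(t)\in\C^6$ be
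the polynomial vector of degree at most $30$ with $\theta(t_i)=p_i$. The map
\[
\psi(t)=\bigl(\theta(t),\,f(t),\,tf(t),\dots,t^{n-6}f(t)\bigr)
\]
parametrizes a non-degenerate curve by polynomials of degree at most $n+25$, and $\psi(t_i)=p_i$.
Let $f_A$ be a general polynomial of degree $2n+36$. Let $f_B$ be a general polynomial of degree
$2n+35$ such that $f'(t_i)f_A(t_i)f_B(t_i)=\varepsilon_i$ for $1\le i\le31$. The product
$\chi=ff_Af_B$ has $4(n+25)+2$ simple roots. By the residue theorem,
$\sum_{\chi(t)=0}\nu_4(\psi(t))/\chi'(t)=0$. The roots $t_i$ contribute
$\sum_{i\ge1}\varepsilon_i\nu_4(p_i)=-\nu_4(p_0)$, so
\[
T:=\sum_{f_A(t)=0}\frac{\nu_4(\psi(t))}{\chi'(t)}
=\nu_4(p_0)-\sum_{f_B(t)=0}\frac{\nu_4(\psi(t))}{\chi'(t)} .
\]
These expressions define disjoint sets $A$ and $B$ of $r=2n+36\le3n-1$ points. The set $A$ is in
LGP, as it consists of general points of the curve. The projection from $\Pj^5=\Pj(\C^6)$ sends the
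points other than $p_0$ to distinct points of a rational normal curve of degree $n-6$, and
$r\le4(n-6)+1$. Hence $\nu_4(A)$ and $\nu_4(B)$ are independent sets, and $A,B$ are minimal.

We claim that $p_0$ is isolated in $X_Z$, where $Z=A\cup B$. Let $V_0$ be the space of linear forms
that vanish at $p_0$. It suffices to find, for each $l\in V_0$, a quadric $q\in S^2V_0$ such that
$x_0l-q$ vanishes on the curve, since this quadric contains $Z$ and has differential $l$ at $p_0$.
From
\[
2x_0(x_i-x_0)+(x_i-x_0)^2=x_i^2-x_0^2\qquad(1\le i\le5)
\]
we get $q_1\in S^2V_0$ such that $x_0l-q_1$ vanishes at all the $p_i$. Its pull-back by $\psi$ is a
multiple of $f$ of degree at most $2n+50$. These multiples form a space of dimension $2n+20$. The
form $5x_0-x_1-\dots-x_5\in V_0$ pulls back to a polynomial $v$ of degree at most $30$ that is
prime to $f$. So the $2n+20$ polynomials
\[
t^if^2\quad(0\le i\le2n-12),\qquad t^ifv\quad(0\le i\le30)
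\]
are a basis of that space, and they are pull-backs of elements of $S^2V_0$. This proves the claim.
Hence no curve contained in $X_Z$ passes through all of $Z$.
\end{exa}

\end{document}
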